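\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[UKenglish]{babel}

\theoremstyle{plain}
\newtheorem{propn}{Proposition}[section]
\newtheorem{thm}[propn]{Theorem}
\newtheorem{lemma}[propn]{Lemma}
\newtheorem{cor}[propn]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[propn]{Definition}
\newtheorem{example}[propn]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Rplus}{\Real_+}
\newcommand{\noise}{\mathsf{k}}
\newcommand{\Hil}{\mathsf{H}}
\newcommand{\Kil}{\mathsf{K}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\ev}{\mathrm{e}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ve}{\varepsilon}
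\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\newcommand{\otol}{\mathbin{\overline{\otimes}}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\numberwithin{equation}{section}

\begin{document}

\title{Cocycle conjugacy for Clifford flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Clifford flow and the even Clifford flow of the same rank are shown
to be cocycle conjugate $E_0$-semigroups on the hyperfinite
$\mathrm{II}_1$ factor. The cocycle is explicit: it solves a fermionic
stochastic differential equation whose coefficient is driven by the
flow being perturbed. More generally, an $E_0$-semigroup is cocycle
conjugate to a Clifford flow precisely when its ranges, over some
initial interval of time, lie in the algebra as those of the Clifford
flow do. In particular, Clifford flows absorb every one-parameter
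automorphism group of the hyperfinite factor. We also prove that free
flows are classified by their rank.
\end{abstract}

\maketitle

\section*{Introduction}

The study of $E_0$-semigroups on $\mathrm{II}_1$ factors was begun by
Powers (\cite{Pow}) and continued by Alevras (\cite{Ale}). There are
three standard families of examples, each indexed by a rank
$n \in \{1, 2, \ldots, \infty\}$. The Clifford flows and the even
Clifford flows act on the hyperfinite factor, and the free flows act on
$L(\mathbb{F}_\infty)$. Margetts and Srinivasan (\cite{MS}) introduced
several invariants for cocycle conjugacy, and used them to separate
flows of different rank within each of the first two families. These
invariants do not distinguish a Clifford flow from the even Clifford
flow of the same rank, nor one free flow from another, and as far as we
know both problems have remained open. Nor are we aware of any
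counterpart, on a $\mathrm{II}_1$ factor, to Arveson's theorem
identifying the cocycle conjugacy classes of the CCR flows on a type~I
factor (\cite{Arv}).

Here both problems are solved, and the class of each Clifford flow is
identified. The Clifford and even Clifford flows of rank $n$ are
cocycle conjugate (Theorem~\ref{even is full}). An $E_0$-semigroup
$\beta$ on a factor $\M$ belongs to their class if and only if the
family of subfactors $( \beta_t( \M ) )_{0 \les t \les r}$ is
isomorphic to the corresponding family for the Clifford flow, for some
$r > 0$ (Theorem~\ref{characterisation}). Thus the positions of the
ranges determine the dynamics, up to a cocycle. Free flows of different
rank are not cocycle conjugate (Theorem~\ref{free}).

Our starting point is the method of Belton, Lindsay and Skalski
(\cite{BLS}), who perturb a quantum stochastic flow by solving a
stochastic differential equation with coefficients driven by that flow,
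and show that the solution is a cocycle for the associated
$E_0$-semigroup. Their aim is to obtain Feynman--Kac formulae. We apply
the method to a fermionic Ornstein--Uhlenbeck flow, with the
coefficient chosen to bring the flow to rest. The resulting fixed point
is an odd symmetry, and this allows a Clifford algebra to be exchanged
for its even part.

At the one-particle level this is a very simple instance of the
perturbations of the shift semigroup studied by Amosov, Baranov and
Kapustin (\cite{ABK}); see~\cite{Amo} for the connection with quasifree
semigroups. In discrete time, Price proved that binary shifts of
commutant index two are cocycle conjugate (\cite{Pri}). For the
characterisation theorem we combine averaging over Rokhlin towers for
flows (\cite{Kis},\cite{MT}) with a one-sided intertwining argument of
Elliott type, in the equivariant form familiar from~\cite{Sza}. For
automorphism groups, establishing the Rokhlin property is a deep matter
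(see~\cite{HM}). In the present setting it is supplied by the
high-frequency modes of the noise, and no classification of
automorphism groups is used.

There are six sections. Section~\ref{section:background} contains
definitions and the two classical theorems on which we rely. The
stochastic differential equation is solved in
Section~\ref{section:OU}. In Section~\ref{section:systems} we introduce
Clifford systems, which are graded $E_0$-semigroups with a generating
fermionic noise, and show that they have the Rokhlin property. Their
uniqueness is proved in Section~\ref{section:uniqueness}. In
Section~\ref{section:character} a Clifford system is reconstructed from
a family of ranges, and the characterisation is deduced. Free flows are
treated in Section~\ref{section:free}.

\medskip\noindent
\emph{General notation.}
Apart from ultrapowers, all von Neumann algebras have separable
predual. The normalised trace on a finite factor is denoted $\tau$, and
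$\norm{x}_2 := \tau( x^* x )^{1/2}$. A \emph{symmetry} is a selfadjoint
unitary. A \emph{grading} of $\M$ is an automorphism $\theta$ with
$\theta^2 = \id$; an element $x$ is \emph{even} if $\theta( x ) = x$
and \emph{odd} if $\theta( x ) = -x$. The even subalgebra is
$\M^\ev$, and a map is \emph{graded} if it intertwines the gradings.

Throughout, $\noise$ is a real separable Hilbert space of dimension
$n \ges 1$ and $c \in \noise$ is a unit vector. We write
$\Hil := L^2( \Rplus; \noise )$, and $\Hil_I$ for the subspace of
functions supported in an interval $I$. The semigroup of right shifts
on $\Hil$, or on any similar space, is $( S_t )_{t \ges 0}$.

\section{Clifford algebras and $E_0$-semigroups}
\label{section:background}

Let $\Kil$ be a real separable Hilbert space. The von Neumann algebra
$\Cl( \Kil )$ is generated, in its tracial representation, by
selfadjoint elements $\psi( f )$ which are real linear in $f \in \Kil$
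and satisfy
\begin{equation}\label{CAR}
\psi( f ) \psi( g ) + \psi( g ) \psi( f ) = 2 \ip{f}{g} 1.
\end{equation}
It is graded by $\theta( \psi( f ) ) = -\psi( f )$. The ordered
monomials in the $\psi( f_i )$, for an orthonormal basis $( f_i )$,
form an orthonormal basis of $L^2( \Cl( \Kil ) )$. This identifies
$L^2( \Cl( \Kil ) )$ with the antisymmetric Fock space over the
complexification of $\Kil$. When $\Kil$ is infinite dimensional,
$\Cl( \Kil )$ and $\Cl( \Kil )^\ev$ are hyperfinite $\mathrm{II}_1$
factors, and any representation of~\eqref{CAR} in a $\mathrm{II}_1$
factor extends to an embedding of $\Cl( \Kil )$. See~\cite{PR} for
these facts. We extend $\psi$ complex linearly when convenient.

\begin{lemma}\label{commutant}
If $\Kil = \Kil_1 \oplus \Kil_2$, with $\Kil_1$ infinite dimensional,
then
\[
\bigl( \Cl( \Kil_1 )^\ev \bigr)' \cap \Cl( \Kil ) = \Cl( \Kil_2 ).
\]
\end{lemma}
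\begin{proof}
Choose orthonormal bases of $\Kil_1$ and $\Kil_2$. For distinct basis
vectors $f$, $g$ of $\Kil_1$, conjugation by $\psi( f ) \psi( g )$
multiplies each monomial by $\pm 1$, the sign being negative when
exactly one of $f$, $g$ occurs in it. As monomials are finite, those
fixed by all such conjugations are the ones involving no basis vector
of $\Kil_1$.
\end{proof}

In particular, the grading of $\Cl( \Kil )$ is outer when $\Kil$ is
infinite dimensional. The two classical results we need are the
following.

\begin{thm}[\cite{Con}]\label{Connes}
Any two outer gradings of the hyperfinite $\mathrm{II}_1$ factor are
conjugate. Hence, for any such grading, the factor is generated by a
sequence of mutually anticommuting odd symmetries.
\end{thm}

\begin{thm}[\cite{Coo}]\label{Cooper}
A strongly continuous semigroup of isometries on a real separable
Hilbert space is orthogonally equivalent to the direct sum of a
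semigroup of orthogonal operators and the shift semigroup on
$L^2( \Rplus; \noise_1 )$, for some real Hilbert space $\noise_1$.
\end{thm}

The dimension of $\noise_1$ is the \emph{multiplicity} of the
semigroup. Theorem~\ref{Cooper} is usually stated for complex scalars;
the proof by Wold decomposition of the cogenerator applies equally to
real ones.

\begin{defn}
An \emph{$E_0$-semigroup} on a $\mathrm{II}_1$ factor $\M$ is a
semigroup $( \beta_t )_{t \ges 0}$ of normal unital *-endomorphisms,
with $\beta_0 = \id$, which is pointwise $\norm{\cdot}_2$-continuous.
A \emph{multiplier cocycle} for $\beta$ is a
$\norm{\cdot}_2$-continuous family of unitaries $( Y_t )_{t \ges 0}$ in
$\M$ such that
\[
Y_{s + t} = \beta_s( Y_t ) Y_s \quad ( s, t \in \Rplus ).
\]
It gives a perturbed $E_0$-semigroup
$\beta^Y_t := Y_t^* \beta_t( \cdot ) Y_t$. Two $E_0$-semigroups are
\emph{cocycle conjugate} if one is conjugate, by an isomorphism of the
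factors, to such a perturbation of the other.
\end{defn}

The order of the factors follows~\cite{BLS}. Cocycle conjugacy is an
equivalence relation. Each $\beta_t$ preserves the trace, by its
uniqueness, and so is isometric for $\norm{\cdot}_2$.

\begin{defn}
The \emph{Clifford flow} of rank $n$ is the $E_0$-semigroup $\alpha$ on
$\Cl( \Hil )$ given by $\alpha_t( \psi( f ) ) = \psi( S_t f )$. Its
restriction to $\Cl( \Hil )^\ev$ is the \emph{even Clifford flow} of
rank $n$.
\end{defn}

\begin{defn}
For $r > 0$, the \emph{tunnel of length $r$} of an $E_0$-semigroup
$\beta$ on $\M$ is the family $( \beta_t( \M ) )_{0 \les t \les r}$.
It is \emph{isomorphic} to the tunnel of $\wh{\beta}$ on $\wh{\M}$ if
some isomorphism $\M \to \wh{\M}$ maps $\beta_t( \M )$ onto
$\wh{\beta}_t( \wh{\M} )$ for all $t \in [ 0, r ]$.
\end{defn}

\begin{lemma}\label{tunnel invariant}
Cocycle conjugate $E_0$-semigroups have isomorphic tunnels of every
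length.
\end{lemma}
\begin{proof}
If $Y$ is a multiplier cocycle for $\beta$ and $t \les r$ then
$Y_r = \beta_t( Y_{r - t} ) Y_t$, so
$Y_r^* \beta_t( \M ) Y_r = \beta_t^Y( \M )$.
\end{proof}

We shall use a second picture of the Clifford flow. Set
\begin{equation}\label{model}
\C := \Cl( \Real \oplus \Hil ), \quad
\C_t := \Cl( \Real \oplus \Hil_{[ t, \infty [} ), \quad
\gamma := \psi( 1 \oplus 0 ),
\end{equation}
and abbreviate $\psi( 0 \oplus f )$ to $\psi( f )$. The elements
$i \gamma \psi( f )$ are selfadjoint, satisfy~\eqref{CAR} and generate
$\C^\ev$. There is therefore an isomorphism
\begin{equation}\label{Xi}
\Xi : \Cl( \Hil ) \to \C^\ev, \quad
\psi( f ) \mapsto i \gamma \psi( f ),
\end{equation}
and it maps $\alpha_t( \Cl( \Hil ) )$ onto $\C_t^\ev$.

\section{A multiplier cocycle for the Ornstein--Uhlenbeck flow}
\label{section:OU}

In this section we work in $\C$, with the fermionic Brownian motion and
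the filtration
\[
B_t := \psi( 1_{[ 0, t ]} c ), \qquad
\mathsf{A}_t := \Cl( \Real \oplus \Hil_{[ 0, t ]} ).
\]
A map $F : \Rplus \to L^2( \C )$ is \emph{adapted} if
$F_t \in L^2( \mathsf{A}_t )$ for all $t$. When $F$ is continuous and
adapted, the It\^o--Clifford integral $\int_s^t F_u \, d B_u$ is the
$L^2$-limit of the sums $\sum_j F_{u_j} ( B_{u_{j + 1}} - B_{u_j} )$.
It lies in $L^2( \mathsf{A}_t ) \ominus L^2( \mathsf{A}_s )$ and has
squared norm $\int_s^t \norm{F_u}_2^2 \, d u$ (\cite{BSW}).

Let $g_t( x ) := \sqrt{2} \, e^{x - t} 1_{[ 0, t ]}( x )$ and define
operators on $\Real \oplus \Hil$ by
\[
V_t( a \oplus f ) := e^{-t} a \oplus ( a g_t c + S_t f )
\quad ( t \in \Rplus ).
\]

\begin{lemma}\label{V is S}
There is an orthogonal operator $U : \Real \oplus \Hil \to \Hil$ such
that $U V_t = S_t U$ for all $t \in \Rplus$.
\end{lemma}
\begin{proof}
Splitting off the orthogonal complement of $c$, we may assume that
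$\noise = \Real$. Let $\ell( x ) := \sqrt{2} \, e^{-x}$ and
\[
( \Theta f )( x ) := f( x ) - 2 \int_0^x e^{y - x} f( y ) \, d y.
\]
Under the Laplace transform, $\Theta$ is multiplication by the Blaschke
factor $( z - 1 ) / ( z + 1 )$. It is thus an isometry which commutes
with the shifts and has range $\{ \ell \}^\perp$. Direct integration
gives $\Theta g_t = e^{-t} \ell - S_t \ell$, so
$U( a \oplus f ) := a \ell - \Theta f$ is as required.
\end{proof}

Consequently $J_t( \psi( \xi ) ) := \psi( V_t \xi )$ defines an
$E_0$-semigroup $J$ on $\C$, which is conjugate to $\alpha$ by a graded
isomorphism. The odd symmetries
$\gamma_t := J_t( \gamma ) \in \mathsf{A}_t$ form an
Ornstein--Uhlenbeck process:
\begin{equation}\label{OU}
\gamma_{t + h} = e^{-h} \gamma_t + \xi_{t, h}, \quad \text{where} \quad
\xi_{t, h} := \sqrt{2} \int_t^{t + h} e^{s - t - h} \, d B_s.
\end{equation}
Since $\xi_{t, h}$ anticommutes with $\gamma_t$, we have
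\begin{equation}\label{anticomm}
\gamma_t \gamma_{t + h} + \gamma_{t + h} \gamma_t = 2 e^{-h}
\quad \text{and} \quad
\norm{\gamma_{t + h} - \gamma_t}^2 = 2 - 2 e^{-h}.
\end{equation}

The next equation is a fermionic version of equation~(4.1)
of~\cite{BLS}.

\begin{propn}\label{cocycle}
The stochastic differential equation
\begin{equation}\label{SDE}
Y_t = 1 - \frac{1}{\sqrt{2}} \int_0^t J_s( \gamma ) Y_s \, d B_s
- \frac{1}{4} \int_0^t Y_s \, d s
\end{equation}
has a unique continuous adapted solution. It is a multiplier cocycle
for $J$ such that $Y_t \in \mathsf{A}_t^\ev$ and
$Y_t^* J_t( \gamma ) Y_t = \gamma$ for all $t \in \Rplus$.
\end{propn}
\begin{proof}
Each $\gamma_s$ is unitary, so the It\^o isometry gives existence by
Picard iteration and uniqueness by Gronwall's lemma. The iterates are
even, hence so is $Y$. By~\eqref{SDE} and~\eqref{anticomm}, both $Y$
and $s \mapsto \gamma_s Y_s$ are locally H\"older continuous in
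$L^2( \C )$, with exponent $1/2$.

We now approximate $Y$ by unitaries. For $h \in \, ] 0, 1 ]$ let
$\mu_h := ( ( 1 + e^{-h} ) / 2 )^{1/2}$, which equals
$1 - h / 4 + O( h^2 )$, and set
\[
U_j := \frac{1 + \gamma_{( j + 1 ) h} \gamma_{j h}}{2 \mu_h}
= \mu_h - \frac{\gamma_{j h} \, \xi_{j h, h}}{2 \mu_h},
\qquad
Z_j := U_{j - 1} \cdots U_0, \quad Z_0 := 1.
\]
By~\eqref{anticomm}, $U_j$ is unitary. Also
$\gamma_{( j + 1 ) h} U_j = U_j \gamma_{j h}$ and
$J_{i h}( U_j ) = U_{i + j}$, so
\begin{equation}\label{discrete}
\gamma_{j h} Z_j = Z_j \gamma \quad \text{and} \quad
Z_{i + j} = J_{i h}( Z_j ) Z_i.
\end{equation}

Let $t = j h$ range over a bounded interval; the constants below depend
only on that interval. Being even and adapted, $Y_t$ commutes with
$\xi_{t, h}$. Therefore $Y_{t + h} = U_j Y_t + P_j + Q_j$, where
\begin{align*}
P_j & := \frac{1}{\sqrt{2}} \int_t^{t + h}
\bigl( \mu_h^{-1} e^{s - t - h} \gamma_t Y_t - \gamma_s Y_s \bigr)
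\, d B_s, \\
Q_j & := ( 1 - \mu_h ) Y_t - \frac{1}{4} \int_t^{t + h} Y_s \, d s.
\end{align*}
H\"older continuity gives $\norm{P_j}_2 = O( h )$ and
$\norm{Q_j}_2 = O( h^{3/2} )$. The error $D_j := Y_{j h} - Z_j$
satisfies $D_{j + 1} = U_j D_j + P_j + Q_j$. It lies in
$L^2( \mathsf{A}_t )$ and so is orthogonal to $P_j$. As
$\norm{U_j - 1} = O( h^{1/2} )$, it follows that
$| \ip{U_j D_j}{P_j} | \les C h^{3/2} \norm{D_j}_2$. Hence
\[
\norm{D_{j + 1}}_2^2
\les \norm{D_j}_2^2 + C' h^{3/2} \norm{D_j}_2 + C' h^2
\les ( 1 + h ) \norm{D_j}_2^2 + C'' h^2,
\]
and so $\norm{D_j}_2^2 = O( h )$.

Letting $h = 2^{-m} \to 0$, we see that $Y_t$ is a
$\norm{\cdot}_2$-limit of unitaries, and so is unitary, whenever $t$ is
a dyadic rational. For dyadic $s$ and $t$, the
identities~\eqref{discrete} become $\gamma_t Y_t = Y_t \gamma$ and
$Y_{s + t} = J_s( Y_t ) Y_s$. All of these assertions extend to
$\Rplus$ by continuity.
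\end{proof}

\begin{thm}\label{even is full}
For every $n \in \{ 1, 2, \ldots, \infty \}$, the Clifford flow and the
even Clifford flow of rank $n$ are cocycle conjugate.
\end{thm}
\begin{proof}
By Lemma~\ref{V is S}, the restriction of $J$ to $\C^\ev$ is conjugate
to the even Clifford flow. The cocycle $Y$ of
Proposition~\ref{cocycle} is even, so it is a multiplier cocycle for
this restriction. As $Y_t \in \mathsf{A}_t^\ev$ commutes with
$\psi( S_t f )$,
\[
J_t^Y( \gamma ) = \gamma \quad \text{and} \quad
J_t^Y( \psi( f ) ) = \psi( S_t f ) \quad ( f \in \Hil ).
\]
Thus $J_t^Y \circ \Xi = \Xi \circ \alpha_t$, where $\Xi$ is the
isomorphism~\eqref{Xi}.
\end{proof}

\section{Clifford systems}\label{section:systems}

\begin{defn}\label{system}
A \emph{Clifford system} of rank $n$ consists of a graded hyperfinite
$\mathrm{II}_1$ factor $( \M, \theta )$, an $E_0$-semigroup $\beta$ on
$\M$ commuting with $\theta$, and a representation $\psi$
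of~\eqref{CAR}, over $\Hil$, by odd selfadjoint elements of $\M$, such
that the following hold for all $t \in \Rplus$:
\begin{enumerate}
\item[(a)] $\beta_t( \psi( f ) ) = \psi( S_t f )$ for all
$f \in \Hil$;
\item[(b)] $\psi( f ) x = \theta( x ) \psi( f )$ for all
$f \in \Hil_{[ 0, t ]}$ and $x \in \beta_t( \M )$;
\item[(c)] $\psi( \Hil_{[ 0, t ]} )$ and $\beta_t( \M )$ together
generate $\M$.
\end{enumerate}
\end{defn}

\begin{rems}
Given (a), if (b) and (c) hold at times $s$ and $t$ then they hold at
time $s + t$. It therefore suffices to verify them for small times.

We do not assume that $\M$ is generated by $\psi( \Hil )$ together with
$\bigcap_t \beta_t( \M )$.
\end{rems}

\begin{example}\label{examples}
(a) Let $\sigma$ be a pointwise $\norm{\cdot}_2$-continuous
one-parameter automorphism group of $\mathsf{Q}$, which is either a
matrix algebra or the hyperfinite $\mathrm{II}_1$ factor. Then
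$\alpha \otimes \sigma$, on $\Cl( \Hil ) \otol \mathsf{Q}$ with the
grading $\theta \otimes \id$, gives a Clifford system of rank $n$.

(b) A strongly continuous semigroup of isometries $V$ on a real
separable Hilbert space $\Kil$ induces the \emph{Bogoliubov semigroup}
$\psi( \xi ) \mapsto \psi( V_t \xi )$ on $\Cl( \Kil )$. If $V$ has
multiplicity $n \ges 1$ then this gives a Clifford system of rank $n$,
by Theorem~\ref{Cooper}.
\end{example}

In this section and the next, $( \M, \theta, \beta, \psi )$ is a
Clifford system and $\N$ is the subfactor generated by $\psi( \Hil )$.
We identify $\N$ with $\Cl( \Hil )$, so that $\beta$ restricts to
$\alpha$ on $\N$.

\begin{lemma}\label{asymptotic}
Let $L > 0$ and let $( f_m )$ be a weakly null sequence in
$\Hil_{[ 0, L ]}$. Then
\[
\norm{\psi( f_m ) x - \theta( x ) \psi( f_m )}_2 \to 0
\quad ( x \in \M ).
\]
Moreover, $\theta$ is outer and $\M^\ev$ is a factor.
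\end{lemma}
\begin{proof}
The elements $x$ with the stated property form a subalgebra of $\M$
which is closed for $\norm{\cdot}_2$. It contains $\psi( \Hil )$,
by~\eqref{CAR}, and $\beta_L( \M )$, by (b). Hence it equals $\M$, by
(c).

If $\theta = \Ad v$ then $v$ is even and anticommutes with every
$\psi( f )$. This contradicts the first part, applied with $x = v$ and
$( f_m )$ orthonormal. Thus $\theta$ is outer, and the fixed-point
algebra of an outer action of a finite group on a factor is a factor.
\end{proof}

Lemma~\ref{asymptotic} shows that even polynomials in high-frequency
modes are almost central. Such modes move rapidly under the flow, but
the rapid motion cancels in suitable combinations.

\begin{propn}\label{Rokhlin}
For every $p > 0$ there is a sequence of unitaries $( z_m )$ in
$\N^\ev$ such that, for all $x \in \M$ and $t_0 > 0$,
\[
\norm{[ z_m, x ]}_2 \to 0 \quad \text{and} \quad
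\sup_{0 \les t \les t_0}
\norm{\beta_t( z_m ) - e^{-i p t} z_m}_2 \to 0.
\]
\end{propn}
\begin{proof}
Fix $\delta > 0$, $t_0 > 0$ and a finite set $F \subset \M$. By
separability, it suffices to find one unitary in $\N^\ev$ for which the
first quantity is less than $\delta$ on $F$ and the second is less than
$2 \delta$.

Let $\mathcal{A}$ be the matrix algebra generated by fermionic
annihilation operators $a_1, \ldots, a_{2 k}$, and put
\[
N_1 := \sum_{j \les k} a_j^* a_j, \qquad
N_2 := \sum_{j > k} a_j^* a_j.
\]
The joint spectral projection $P_{i, j}$ of $( N_1, N_2 )$ at
$( i, j )$ has trace $b_i b_j$, where $b_i := 2^{-k} \binom{k}{i}$ for
$0 \les i \les k$ and $b_i := 0$ otherwise. For each $( i, j )$ choose
a partial isometry of maximal rank from the range of $P_{i, j}$ to that
of $P_{i - 1, j + 1}$, and let $y$ be the sum of these. Then $y$ is a
partial isometry which commutes with $N_1 + N_2$ and satisfies
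$e^{i s N_1} y e^{-i s N_1} = e^{-i s} y$. Furthermore,
\[
1 - \tau( y^* y ) \les \sum_{i, j} | b_i b_j - b_{i - 1} b_{j + 1} |
\les 2 \sum_i | b_i - b_{i - 1} | = 4 \max_i b_i,
\]
which tends to $0$ as $k \to \infty$. Extend $y$ to a unitary
$z \in \mathcal{A}$ commuting with $N_1 + N_2$; such a $z$ is an even
polynomial in the $a_j$ and their adjoints. We fix $k$ so large that
\begin{equation}\label{almost eigen}
\norm{e^{i s N_1} z e^{-i s N_1} - e^{-i s} z}_2
\les 2 \norm{z - y}_2 < \delta \quad ( s \in \Real ).
\end{equation}

Next let $R$ and $\lambda$ be positive integer multiples of $2 \pi / p$
and $p$, respectively. Put $\lambda_j := \lambda + p$ for $j \les k$,
$\lambda_j := \lambda$ for $j > k$, and
\[
f_j( x ) := R^{-1/2} e^{i \lambda_j x}
1_{[ ( j - 1 ) R, j R ]}( x ) \, c \quad ( 1 \les j \les 2 k ).
\]
The $f_j$ and their complex conjugates form an orthonormal family.
Hence $a_j \mapsto 2^{-1/2} \psi( f_j )$ defines a unital embedding
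$\iota : \mathcal{A} \to \N$, and $\iota( z ) \in \N^\ev$.

The automorphism $a_j \mapsto e^{-i \lambda_j t} a_j$ of $\mathcal{A}$
is conjugation by $\exp( i t \lambda ( N_1 + N_2 ) + i t p N_1 )$. It
therefore maps $z$ to $e^{i p t N_1} z e^{-i p t N_1}$, whatever the
value of $\lambda$. Since
$\norm{S_t f_j - e^{-i \lambda_j t} f_j} \les ( 2 t / R )^{1/2}$,
\[
\norm{\beta_t( \iota( z ) ) - \iota( e^{i p t N_1} z e^{-i p t N_1} )}
\les C ( t / R )^{1/2},
\]
where $C$ depends only on the polynomial $z$. Fix $R$ so that
$C ( t_0 / R )^{1/2} < \delta$. In view of~\eqref{almost eigen}, the
unitary $\iota( z )$ then satisfies the second requirement for every
$\lambda$.

Finally, as $\lambda \to \infty$ the real and imaginary parts of each
$f_j$ tend weakly to zero in $\Hil_{[ 0, 2 k R ]}$. Since $z$ is even,
Lemma~\ref{asymptotic} gives $\norm{[ \iota( z ), x ]}_2 \to 0$ for all
$x \in \M$. So the first requirement holds when $\lambda$ is large.
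\end{proof}

\section{Uniqueness of Clifford systems}\label{section:uniqueness}

Let $E$ be the trace-preserving conditional expectation from $\M$ onto
$\N$, and let $d( y ) := \norm{y - E( y )}_2$ be the distance from $y$
to $\N$. The seminorm $d$ satisfies
\begin{equation}\label{d}
d( \beta_s( y ) ) \les d( y ) \quad \text{and} \quad
d( x y ) \les d( x ) \norm{y} + \norm{x} d( y ).
\end{equation}
We first move $\M$ approximately into $\N$, and then arrange to do so
with almost invariant unitaries.

\begin{lemma}\label{move}
There is a sequence of unitaries $( v_m )$ in $\M^\ev$ such that
\begin{equation}\label{move eqn}
\sup_{0 \les s \les T}
d\bigl( \beta_s( v_m )^* \, y \, \beta_s( v_m ) \bigr) \to 0
\quad ( y \in \M, \ T > 0 ).
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{asymptotic} and Theorem~\ref{Connes}, $\M$ is generated
by anticommuting odd symmetries $\chi_1, \chi_2, \ldots$ Let $( f_j )$
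be an orthonormal sequence in $\Hil$. The families
$( \chi_j )_{j \les 2 m}$ and $( \psi( f_j ) )_{j \les 2 m}$ each
generate a matrix algebra of order $2^m$. The Jordan--Wigner formulae
give matrix units $( e_{i j} )$ and $( e'_{i j} )$ for these algebras,
with $e_{i j}$ and $e'_{i j}$ both even or both odd. The projections
$e_{1 1}$ and $e'_{1 1}$ lie in the factor $\M^\ev$ and have equal
trace, so $e_{1 1} = u u^*$ and $e'_{1 1} = u^* u$ for some
$u \in \M^\ev$. Then $v_m := \sum_i e_{i 1} u e'_{1 i}$ is an even
unitary with $v_m^* e_{i j} v_m = e'_{i j} \in \N$. It follows that
$d( v_m^* y v_m ) \to 0$ for all $y \in \M$, and the convergence is
uniform on $\norm{\cdot}_2$-compact sets.

Fix $T$. By~\eqref{d}, the elements $y$ satisfying~\eqref{move eqn}
form a subalgebra of $\M$, and it is closed for $\norm{\cdot}_2$. If
$y = \beta_T( x )$ and $s \les T$ then
\[
\beta_s( v_m )^* y \beta_s( v_m )
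= \beta_s\bigl( v_m^* \beta_{T - s}( x ) v_m \bigr).
\]
If $y = \psi( f )$ then, since $\beta_s( v_m )$ is even, property (b)
gives
\[
\beta_s( v_m )^* y \beta_s( v_m )
= \psi( 1_{[ 0, s ]} f )
+ \beta_s\bigl( v_m^* \psi( S_s^* f ) v_m \bigr).
\]
As $s$ runs through $[ 0, T ]$, both $\beta_{T - s}( x )$ and
$\psi( S_s^* f )$ stay in $\norm{\cdot}_2$-compact sets. The subalgebra
therefore contains $\beta_T( \M )$ and $\psi( \Hil )$, and so equals
$\M$.
\end{proof}

\begin{propn}\label{key}
Let $F \subset \N$ and $G \subset \M$ be finite sets, and let $\ve$,
$t_0 > 0$. There is a unitary $w \in \M^\ev$ such that
\begin{enumerate}
\item[(a)] $\norm{[ w, x ]}_2 < \ve$ for all $x \in F$;
\item[(b)] $d( w^* y w ) < \ve$ for all $y \in G$;
\item[(c)] $\norm{\beta_t( w ) - w}_2 < \ve$ for all
$t \in [ 0, t_0 ]$.
\end{enumerate}
\end{propn}
\begin{proof}
Choose $L$ so that each element of $F$ is within $\ve / 4$ of
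$\Cl( \Hil_{[ 0, L ]} )$ in $\norm{\cdot}_2$, and choose $T > t_0$ with
$2 ( t_0 / T )^{1/2} < \ve / 2$. Lemma~\ref{move} provides an even
unitary $v$ such that the unitaries
\[
W( s ) := \beta_{L + s}( v ) \quad ( 0 \les s < T )
\]
satisfy $d( W( s )^* y W( s ) ) < \ve / 2$ for all $y \in G$. Each
$W( s )$ commutes with $\Cl( \Hil_{[ 0, L ]} )$, so
$\norm{[ W( s ), x ]}_2 \les \ve / 2$ for all $x \in F$.

Regard $W$ as an element of
$\mathcal{M} := \M \otol L^\infty( \Real / T \mathbb{Z} )$, where the
circle has normalised Haar measure. For $X \in \mathcal{M}$ let
$( \rho_t X )( s ) := \beta_t( X( s - t ) )$. Each $\rho_t$ is
isometric for $\norm{\cdot}_2$. Since $\rho_t W$ and $W$ agree on
$[ t, T [$,
\begin{equation}\label{seam}
\norm{\rho_t W - W}_2 \les 2 ( t / T )^{1/2} < \ve / 2
\quad ( 0 \les t \les t_0 ).
\end{equation}

Let $p := 2 \pi / T$, let $( z_m )$ be given by
Proposition~\ref{Rokhlin} and let $\omega$ be a free ultrafilter on
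$\mathbb{N}$. The sequence $( z_m )$ represents a unitary
$z \in ( \N^\ev )^\omega$ which commutes with $\M$. As $\beta$
preserves the trace, $\tau( z^k ) = e^{-i p k t} \tau( z^k )$ for all
$t$, so $\tau( z^k ) = 0$ for $k \neq 0$. As $\M$ is a factor,
$\tau( x z^k ) = \tau( x ) \tau( z^k )$ for $x \in \M$. Hence there is
a trace-preserving embedding
\[
\Phi : \mathcal{M} \to \M^\omega, \quad
x \otimes \zeta^k \mapsto x z^k, \quad \text{where }
\zeta( s ) := e^{i p s}.
\]
It maps $\N$-valued functions into $\N^\omega$ and $\M^\ev$-valued
functions into $( \M^\ev )^\omega$. Represent $\Phi( W )$ by a sequence
of even unitaries $( w_m )$. Then, for $x \in F$ and $y \in G$,
\[
\lim_{m \to \omega} \norm{[ w_m, x ]}_2 \les \ve / 2
\quad \text{and} \quad
\lim_{m \to \omega} d( w_m^* y w_m ) \les \ve / 2.
\]

For (c) we need uniformity in $t$. Choose a finite sum
$Q = \sum_k x_k \otimes \zeta^k$ with $\norm{Q - W}_2 < \ve / 10$.
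Write $Q( z_m )$ for $\sum_k x_k z_m^k$, and similarly for other such
sums, so that
$\lim_{m \to \omega} \norm{Q( z_m ) - w_m}_2 < \ve / 10$. Since
$\rho_t Q = \sum_k e^{-i p k t} \beta_t( x_k ) \otimes \zeta^k$, the
choice of $( z_m )$ implies that
\[
\sup_{0 \les t \les t_0}
\norm{\beta_t( Q( z_m ) ) - ( \rho_t Q )( z_m )}_2 \to 0.
\]
The functions $t \mapsto \norm{( \rho_t Q - Q )( z_m )}_2$ are
equicontinuous. Along $\omega$ they converge to
$t \mapsto \norm{\rho_t Q - Q}_2$ pointwise, and hence uniformly on
$[ 0, t_0 ]$. Combining these facts with~\eqref{seam},
\[
\lim_{m \to \omega} \sup_{0 \les t \les t_0}
\norm{\beta_t( w_m ) - w_m}_2
\les \frac{4 \ve}{10} + \frac{\ve}{2} < \ve.
\]
Thus $w = w_m$ satisfies (a), (b) and (c) for some $m$.
\end{proof}

\begin{thm}\label{uniqueness}
Let $( \M, \theta, \beta, \psi )$ be a Clifford system of rank $n$.
There are a multiplier cocycle $Y$ for $\beta$, with values in
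$\M^\ev$, and a graded isomorphism $\pi : \Cl( \Hil ) \to \M$ such that
\[
\pi \circ \alpha_t = \beta_t^Y \circ \pi \quad ( t \in \Rplus ).
\]
In particular, $\beta$ is cocycle conjugate to the Clifford flow of
rank $n$, and its restriction to $\M^\ev$ is cocycle conjugate to the
even Clifford flow of rank $n$.
\end{thm}
\begin{proof}
Let $( x_j )$ and $( y_j )$ be $\norm{\cdot}_2$-dense sequences in $\N$
and $\M$. Set $W_0 := 1$ and, recursively, $W_m := W_{m - 1} w_m$,
where $w_m$ is given by Proposition~\ref{key} with $\ve = 2^{-m}$,
$t_0 = m$,
\begin{align*}
F & = \{ x_j : j \les m \} \cup
\{ E( W_l^* y_j W_l ) : j \les l < m \} \\
\text{and} \quad G & = \{ W_{m - 1}^* y_j W_{m - 1} : j \les m \}.
\end{align*}
By (a) and density, the $\norm{\cdot}_2$-limit
$\pi( x ) := \lim_m W_m x W_m^*$ exists for every $x \in \N$. It
defines a graded trace-preserving *-homomorphism, whose range is
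therefore a von Neumann subalgebra of $\M$. If $j \les l$ and
$x = E( W_l^* y_j W_l )$ then (b) and (a) give, respectively,
\[
\norm{W_l x W_l^* - y_j}_2 < 2^{-l} \quad \text{and} \quad
\norm{\pi( x ) - W_l x W_l^*}_2 \les 2^{-l}.
\]
Hence $\pi$ is surjective.

Each $Y^{( m )}_t := \beta_t( W_m ) W_m^*$ is an even multiplier
cocycle for $\beta$, and (c) gives
\[
\norm{Y^{( m )}_t - Y^{( m - 1 )}_t}_2
= \norm{\beta_t( w_m ) - w_m}_2 < 2^{-m} \quad ( t \les m ).
\]
These cocycles therefore converge, locally uniformly in $t$, to an even
multiplier cocycle $Y$. It remains to let $m \to \infty$ in the
identity
\[
W_m \alpha_t( x ) W_m^*
= ( Y_t^{( m )} )^* \beta_t( W_m x W_m^* ) Y_t^{( m )}
\quad ( x \in \N ). \qedhere
\]
\end{proof}

Applying this and Theorem~\ref{even is full} to
Example~\ref{examples}, we obtain the following.

\begin{cor}\label{absorption}
Each of the following is cocycle conjugate to the Clifford flow
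$\alpha$ of rank $n$:
\begin{enumerate}
\item[(a)] $\alpha \otimes \sigma$, for any continuous one-parameter
automorphism group $\sigma$ of a matrix algebra or of the hyperfinite
$\mathrm{II}_1$ factor;
\item[(b)] the Bogoliubov semigroup of any strongly continuous
semigroup of isometries of multiplicity $n$ on a real separable Hilbert
space, and its restriction to the even subalgebra.
\end{enumerate}
\end{cor}

\begin{rems}
By (a), every continuous one-parameter automorphism group of the
hyperfinite $\mathrm{II}_1$ factor occurs as the restriction of some
perturbation $\alpha^Y$ to the intersection of its ranges.

Theorem~\ref{uniqueness}, applied to the Bogoliubov semigroup of
$1 \oplus S$ on $\Real \oplus \Hil$, gives a second proof of
Theorem~\ref{even is full}. Unlike the first, it gives no formula for
the cocycle.
\end{rems}

\section{Characterisation of the Clifford flows}
\label{section:character}

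We now show that the grading and the noise can be recovered from a
tunnel. Recall the algebras $\C$ and $\C_t$ of~\eqref{model}. In the
next lemma, $\wh{\Hil}$, $\wh{\C}$ and $\wh{\C}_t$ denote the
corresponding objects for a second nonzero real separable Hilbert space
$\wh{\noise}$.

\begin{lemma}\label{rigidity}
Let $a > 0$ and let $\pi : \C^\ev \to \wh{\C}^\ev$ be an isomorphism
such that $\pi( \C_s^\ev ) = \wh{\C}_s^\ev$ for all $s \in [ 0, a ]$.
Then $\pi$ has exactly two extensions to graded isomorphisms
$\C \to \wh{\C}$, and their values at $\gamma$ differ by a sign. Either
extension $\wt{\pi}$ satisfies
\[
\wt{\pi}( \gamma ) \in \wh{\C}_a \quad \text{and} \quad
\wt{\pi}( \psi( f ) ) = \psi( V f ) \quad ( f \in \Hil_{[ 0, a ]} ),
\]
for an orthogonal operator
$V : \Hil_{[ 0, a ]} \to \wh{\Hil}_{[ 0, a ]}$ which maps $\Hil_I$ onto
$\wh{\Hil}_I$ for each interval $I \subset [ 0, a ]$. In particular,
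$\dim \noise = \dim \wh{\noise}$.
\end{lemma}
\begin{proof}
Conjugation by $\gamma$ is an outer automorphism of $\C_a^\ev$, because
$( \C_a^\ev )' \cap \C_a$ is trivial by Lemma~\ref{commutant}. So
$\kappa := \pi \circ \Ad \gamma \circ \pi^{-1}$ is an outer
automorphism of $\wh{\C}_a^\ev$ with $\kappa^2 = \id$. For
$f \in \Hil_{[ 0, a ]}$ put $X( f ) := \pi( \gamma \psi( f ) )$. Since
$\psi( f )$ commutes with $\C_a^\ev$,
\begin{equation}\label{intertwine}
y X( f ) = X( f ) \kappa( y ) \quad ( y \in \wh{\C}_a^\ev ).
\end{equation}

Let $( \psi_A )$ be the ordered monomials for an orthonormal basis of
$\wh{\Hil}_{[ 0, a ]}$, and expand $X( f ) = \sum_A x_A \psi_A$ in
$L^2( \wh{\C} )$. Here $x_A$ is the conditional expectation of
$X( f ) \psi_A^*$ onto $\wh{\C}_a$, and has the same parity as
$\psi_A$. By~\eqref{intertwine}, $y x_A = x_A \kappa( y )$ for all
$y \in \wh{\C}_a^\ev$. If $x$ and $x'$ are two such coefficients of
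equal parity, possibly for different $f$, then $x' x^*$ is central in
$\wh{\C}_a^\ev$ and so is scalar. Thus the coefficients of a given
parity are multiples of a single unitary. The even ones vanish, as
$\kappa$ is outer. Let $\eta \in \wh{\C}_a$ be an odd unitary of which
the odd ones are multiples. Then $\eta^2$ is central in
$\wh{\C}_a^\ev$, so we may normalise $\eta$ to be a symmetry. We have
shown that
\[
X( f ) = \eta Z( f ), \quad \text{with } Z( f )
\text{ an odd element of } \Cl( \wh{\Hil}_{[ 0, a ]} ).
\]
As $X( f )$ is skew-adjoint and $\eta$ anticommutes with $Z( f )$, the
element $Z( f )$ is selfadjoint. The map $Z$ is real linear and
$\norm{Z( f )}_2 = \norm{f}$.

We claim that $Z( f ) \in \Cl( \wh{\Hil}_{[ s, t ]} )$ whenever
$f \in \Hil_{[ s, t ]}$ and $0 \les s < t \les a$. First,
$X( f ) \in \wh{\C}_s$, so
$Z( f ) \in \Cl( \wh{\Hil}_{[ s, a ]} )$. Next suppose that $t < a$. By
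Lemma~\ref{commutant},
$( \C_a^\ev )' \cap \C_t^\ev = \Cl( \Hil_{[ t, a ]} )^\ev$, so $\pi$
maps this algebra onto $\Cl( \wh{\Hil}_{[ t, a ]} )^\ev$. The latter
therefore commutes with $X( f )$. It also commutes with $\eta$, and
hence with $Z( f )$. The claim follows by another application of
Lemma~\ref{commutant}.

For any partition of $[ 0, a ]$ into intervals $I_j$ we have
$Z( f ) = \sum_j Z( 1_{I_j} f )$. By the claim, the $k$-particle
component of $Z( f )$ in Fock space is supported in $\bigcup_j I_j^k$.
For $k \ges 2$ the measure of this set tends to zero with the mesh, so
the component vanishes. Being odd and selfadjoint, $Z( f )$ thus equals
$\psi( V f )$ for a real isometry $V$ with
$V \Hil_I \subset \wh{\Hil}_I$ for every interval $I$. Now $\C^\ev$ is
generated by $\C_a^\ev$ and the elements $\gamma \psi( f )$. Hence
$\wh{\C}^\ev$ is generated by $\wh{\C}_a^\ev$ and the elements
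$\eta \psi( V f )$, which forces $V$ to be surjective. So $V$
intertwines multiplication by indicator functions, and
$\dim \noise = \dim \wh{\noise}$ by uniqueness of spectral
multiplicity.

The identity $\eta \pi( x ) \eta = \pi( \gamma x \gamma )$ holds for
$x \in \C_a^\ev$ and for $x = \gamma \psi( f )$, and so throughout
$\C^\ev$. Consequently
\[
\wt{\pi}( x + y \gamma ) := \pi( x ) + \pi( y ) \eta
\quad ( x, y \in \C^\ev )
\]
defines a graded isomorphism, and
$\wt{\pi}( \psi( f ) ) = \eta X( f ) = \psi( V f )$. The same is true
with $( -\eta, -V )$ in place of $( \eta, V )$. If a graded extension
maps $\gamma$ to $\eta'$ then $\eta' \eta$ is central in $\wh{\C}^\ev$,
so $\eta' = \pm \eta$.
\end{proof}

\begin{propn}\label{reconstruction}
Let $a > 0$ and let $\beta$ be an $E_0$-semigroup on $\C^\ev$ such that
$\beta_t( \C^\ev ) = \C_t^\ev$ for all $t \in [ 0, 2 a ]$. Then $\beta$
extends to an $E_0$-semigroup $\wt{\beta}$ on $\C$ which is part of a
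Clifford system of rank $n$, for the usual grading of $\C$.
\end{propn}
\begin{proof}
For $s$, $t \in [ 0, a ]$ we have
$\beta_t( \C_s^\ev ) = \C_{s + t}^\ev$. We may therefore apply
Lemma~\ref{rigidity} to $\beta_t : \C^\ev \to \C_t^\ev$, after
identifying $\Hil_{[ t, \infty [}$ with $\Hil$. This yields graded
isomorphisms $\wt{\beta}_t : \C \to \C_t$ extending $\beta_t$ such that
\[
\eta_t := \wt{\beta}_t( \gamma ) \in \C_{t + a} \quad \text{and} \quad
\wt{\beta}_t( \psi( f ) ) = \psi( V_t f )
\quad ( f \in \Hil_{[ 0, a ]} ),
\]
where $V_t$ maps $\Hil_I$ onto $\Hil_{I + t}$ for each interval
$I \subset [ 0, a ]$. The pair $( \eta_t, V_t )$ is determined up to a
sign, which we now choose.

Fix a unit vector $f \in \Hil_{[ 0, a / 2 ]}$. If $s$, $t \in [ 0, a ]$
and $| s - t | < a / 2$, put $b := \max\{ s, t \} + a / 2$. Then
$\eta_s$, $\eta_t \in \C_b$ and $V_s f$, $V_t f \in \Hil_{[ 0, b ]}$,
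so
\[
\tau\bigl( \beta_s( \gamma \psi( f ) )^*
\beta_t( \gamma \psi( f ) ) \bigr)
= \tau( \eta_s \eta_t ) \, \ip{V_s f}{V_t f}.
\]
The left-hand side tends to $1$ as $s \to t$, and both factors on the
right lie in $[ -1, 1 ]$. Hence $t \mapsto \{ \pm \eta_t \}$ is a
continuous path in the unit sphere of $L^2( \C )$ modulo $\pm 1$.
Lifting this path, we choose the signs so that $t \mapsto \eta_t$ is
continuous and $\eta_0 = \gamma$. Then $t \mapsto \wt{\beta}_t$ is
pointwise continuous on $[ 0, a ]$.

Let $s + t \les a$. The algebra $\C_t$ is generated by $\C_t^\ev$ and
$\gamma$, so $\wt{\beta}_s( \C_t ) = \C_{s + t}$. Thus
$\wt{\beta}_s \circ \wt{\beta}_t$ is a graded isomorphism
$\C \to \C_{s + t}$ extending $\beta_{s + t}$, and so maps $\gamma$ to
$\pm \eta_{s + t}$. By continuity the sign is always positive. The
local semigroup $( \wt{\beta}_t )_{0 \les t \les a}$ therefore extends
to an $E_0$-semigroup $\wt{\beta}$ on $\C$, which commutes with
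$\theta$ and restricts to $\beta$.

It remains to find a stationary noise. Let
$\Kil_0 := \psi( \Hil_{[ 0, a ]} )$ and
$\Kil_j := \wt{\beta}_{j a}( \Kil_0 )$, regarded as real subspaces of
$L^2( \C )$. For $j \ges 1$ the space $\Kil_j$ consists of odd elements
of $\C_a$, which anticommute with $\Kil_0$. Applying $\wt{\beta}$, we
see that the spaces $\Kil_j$ mutually anticommute, and so are
orthogonal. Hence $\Kil := \bigoplus_{j \ges 0} \Kil_j$ consists of odd
selfadjoint elements $x$ of $\C$ with $x^2 = \norm{x}_2^2 \, 1$. For
$t \in [ 0, a ]$,
\[
\wt{\beta}_t( \Kil_0 ) = \psi( \Hil_{[ t, t + a ]} )
\subset \psi( \Hil_{[ 0, 2 a ]} ) = \Kil_0 \oplus \Kil_1,
\]
so $\wt{\beta}$ restricts to a strongly continuous semigroup of
isometries on $\Kil$. Its ranges have trivial intersection, as
$\wt{\beta}_{j a}( \Kil ) = \bigoplus_{i \ges j} \Kil_i$. Moreover,
\begin{equation}\label{defect}
\Kil \ominus \wt{\beta}_t( \Kil ) = \psi( \Hil_{[ 0, t ]} )
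\quad ( 0 \les t \les a ).
\end{equation}
Indeed, $\wt{\beta}_t( \Kil )$ lies in $\C_t$, which is orthogonal to
the right-hand side, and it contains both $\psi( \Hil_{[ t, a ]} )$ and
$\wt{\beta}_a( \Kil )$.

Theorem~\ref{Cooper} now gives an orthogonal operator
$\varphi : L^2( \Rplus; \noise_1 ) \to \Kil$ such that
$\wt{\beta}_t \circ \varphi = \varphi \circ S_t$. By~\eqref{defect}, it
maps $L^2( [ 0, t ]; \noise_1 )$ onto $\psi( \Hil_{[ 0, t ]} )$ for all
$t \les a$, so $\dim \noise_1 = n$ by uniqueness of spectral
multiplicity. The map $\varphi$ satisfies~\eqref{CAR} and condition (a)
of Definition~\ref{system}. It satisfies (b) and (c) for $t \les a$,
since $\wt{\beta}_t( \C ) = \C_t$, and therefore for all $t$.
\end{proof}

\begin{thm}\label{characterisation}
Let $\beta$ be an $E_0$-semigroup on a $\mathrm{II}_1$ factor and let
$n \in \{ 1, 2, \ldots, \infty \}$. The following are equivalent:
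\begin{enumerate}
\item[(i)] $\beta$ is cocycle conjugate to the Clifford flow of rank
$n$;
\item[(ii)] $\beta$ is cocycle conjugate to the even Clifford flow of
rank $n$;
\item[(iii)] for some $r > 0$, the tunnel of length $r$ of $\beta$ is
isomorphic to that of the Clifford flow of rank $n$.
\end{enumerate}
These conditions hold for at most one value of $n$.
\end{thm}
\begin{proof}
Conditions (i) and (ii) are equivalent by Theorem~\ref{even is full},
and (i) implies (iii) by Lemma~\ref{tunnel invariant}. If (iii) holds
then, using~\eqref{Xi}, we may assume that $\beta$ acts on $\C^\ev$
with $\beta_t( \C^\ev ) = \C_t^\ev$ for $t \les r$.
Proposition~\ref{reconstruction} and Theorem~\ref{uniqueness} then give
(ii). The last statement follows from Lemma~\ref{rigidity}.
\end{proof}

\begin{rems}
The last statement recovers the separation of ranks due to Margetts and
Srinivasan (\cite{MS}).

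There is no analogue in rank zero: all one-parameter automorphism
groups of a given factor have the same tunnel, but they are not all
cocycle conjugate.
\end{rems}

\section{Free flows}\label{section:free}

Let $\Fock_t$ be the full Fock space over the complexification of
$\Hil_{[ t, \infty [}$. For $f \in \Hil$ let $s( f )$ be the sum of the
left creation and annihilation operators of $f$ on $\Fock_0$, and let
$\Gamma_t$ be the von Neumann algebra generated by
$s( \Hil_{[ t, \infty [} )$. Each $\Gamma_t$ is isomorphic to
$L( \mathbb{F}_\infty )$, and $L^2( \Gamma_t ) = \Fock_t$, with right
multiplication by $s( f )$ given by the sum of the right creation and
annihilation operators (\cite{VDN}). The \emph{free flow} of rank $n$
is the $E_0$-semigroup $s( f ) \mapsto s( S_t f )$ on $\Gamma_0$. (This
is unrelated to the use of the term in~\cite{BLS}.) Its tunnels are
formed by the subfactors $\Gamma_t$. We separate them by means of the
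Fock-space form of the free martingale representation
(\textit{cf.}~\cite{BS}).

\begin{thm}\label{free}
If two free flows have isomorphic tunnels of some length then their
ranks are equal. In particular, free flows of different rank are not
cocycle conjugate.
\end{thm}
\begin{proof}
Almost every point of $\Rplus^m$ has a unique smallest coordinate.
Cutting a word at that coordinate gives a unitary identification
\[
\Fock_0 \ominus \Fock_r = \int_{[ 0, r ]}^\oplus
\Fock_u \otimes \noise_{\mathbb{C}} \otimes \Fock_u \, d u,
\]
under which the projection onto $\Fock_t$ becomes multiplication by
$1_{[ t, r ]}$, for $0 \les t \les r$. Let
$f \in \Hil_{[ t, \infty [}$. On the part of the integral where
$u < t$, creation and annihilation by $f$ do not affect the smallest
coordinate. So left and right multiplication by $s( f )$ act there
fibrewise, on the first and last tensor factors respectively. By
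normality the same holds for every element of $\Gamma_t$.

Let $\pi$ be an isomorphism with $\pi( \Gamma_t ) = \wh{\Gamma}_t$ for
$t \in [ 0, r ]$, where hats refer to a second free flow. The unitary
which $\pi$ induces between the two direct integrals commutes with the
diagonal operators. It is therefore the integral of a field of
unitaries $( U_u )$. For each rational $t \les r$ choose a countable
strongly dense *-subalgebra of $\Gamma_t$ over $\mathbb{Q} + i
\mathbb{Q}$. For almost every $u$, the unitary $U_u$ intertwines the
left and right actions of $x$ with those of $\pi( x )$, for all $x$ in
the chosen subalgebras with $t > u$. These subalgebras generate
$\Gamma_u$. For such $u$, then, $U_u$ is an isomorphism of modules over
the $\mathrm{II}_1$ factor $\Gamma_u \otol \Gamma_u^{\mathrm{op}}$:
\[
L^2( \Gamma_u ) \otimes \noise_{\mathbb{C}} \otimes L^2( \Gamma_u )
\cong L^2( \wh{\Gamma}_u ) \otimes \wh{\noise}_{\mathbb{C}} \otimes
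L^2( \wh{\Gamma}_u ).
\]
Their Murray--von Neumann dimensions are $\dim \noise$ and
$\dim \wh{\noise}$, so these are equal. The second statement follows
from Lemma~\ref{tunnel invariant}.
\end{proof}

Since $L( \mathbb{F}_\infty )$ is not hyperfinite,
Theorems~\ref{characterisation} and~\ref{free} complete the
classification of the three standard families.

\begin{cor}
Two distinct members of the families of Clifford flows, even Clifford
flows and free flows are cocycle conjugate if and only if they are the
Clifford flow and the even Clifford flow of the same rank.
\end{cor}

\begin{thebibliography}{VDN}

\bibitem[Ale]{Ale}
A.~Alevras, One parameter semigroups of endomorphisms of factors of
type $\mathrm{II}_1$, \emph{J. Operator Theory} \textbf{51} (2004).

\bibitem[Amo]{Amo}
G.~G. Amosov, On cocycle conjugacy of quasifree endomorphism semigroups
on the CAR algebra, \emph{J. Math. Sci.} \textbf{105} (2001).

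\bibitem[ABK]{ABK}
G.~G. Amosov, A.~D. Baranov and V.~V. Kapustin, On perturbations of the
isometric semigroup of shifts on the semiaxis, \emph{St. Petersburg
Math. J.} \textbf{22} (2011).

\bibitem[Arv]{Arv}
W.~Arveson, \emph{Noncommutative Dynamics and $E$-Semigroups},
Springer, New York, 2003.

\bibitem[BSW]{BSW}
C.~Barnett, R.~F. Streater and I.~F. Wilde, The It\^o--Clifford
integral, \emph{J. Funct. Anal.} \textbf{48} (1982).

\bibitem[BLS]{BLS}
A.~C.~R. Belton, J.~M. Lindsay and A.~G. Skalski, Quantum Feynman--Kac
perturbations, \emph{J. London Math. Soc.} \textbf{89} (2014).

\bibitem[BS]{BS}
P.~Biane and R.~Speicher, Stochastic calculus with respect to free
Brownian motion and analysis on Wigner space, \emph{Probab. Theory
Related Fields} \textbf{112} (1998).

\bibitem[Con]{Con}
A.~Connes, Periodic automorphisms of the hyperfinite factor of type
$\mathrm{II}_1$, \emph{Acta Sci. Math. (Szeged)} \textbf{39} (1977).

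\bibitem[Coo]{Coo}
J.~L.~B. Cooper, One-parameter semigroups of isometric operators in
Hilbert space, \emph{Ann. of Math.} \textbf{48} (1947).

\bibitem[HM]{HM}
C.~Houdayer and A.~Marrakchi, The classification of flows on
$\mathrm{II}_1$ factors and Connes' bicentralizer problem,
arXiv:2609.11462.

\bibitem[Kis]{Kis}
A.~Kishimoto, A Rohlin property for one-parameter automorphism groups,
\emph{Comm. Math. Phys.} \textbf{179} (1996).

\bibitem[MS]{MS}
O.~T. Margetts and R.~Srinivasan, Invariants for $E_0$-semigroups on
$\mathrm{II}_1$ factors, \emph{Comm. Math. Phys.} \textbf{323} (2013).

\bibitem[MT]{MT}
T.~Masuda and R.~Tomatsu, Rohlin flows on von Neumann algebras,
\emph{Mem. Amer. Math. Soc.} \textbf{244} (2016).

\bibitem[PR]{PR}
R.~J. Plymen and P.~L. Robinson, \emph{Spinors in Hilbert Space},
Cambridge University Press, 1994.

\bibitem[Pow]{Pow}
R.~T. Powers, An index theory for semigroups of *-endomorphisms of
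$B(H)$ and type $\mathrm{II}_1$ factors, \emph{Canad. J. Math.}
\textbf{40} (1988).

\bibitem[Pri]{Pri}
G.~L. Price, Cocycle conjugacy classes of shifts on the hyperfinite
$\mathrm{II}_1$ factor. II, \emph{J. Operator Theory} \textbf{39}
(1998).

\bibitem[Sza]{Sza}
G.~Szab\'o, Strongly self-absorbing $C^*$-dynamical systems,
\emph{Trans. Amer. Math. Soc.} \textbf{370} (2018).

\bibitem[VDN]{VDN}
D.~V. Voiculescu, K.~J. Dykema and A.~Nica, \emph{Free Random
Variables}, American Mathematical Society, Providence, 1992.

\end{thebibliography}

\end{document}
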